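\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\lessapprox}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{On the geodesic completeness of\\ Vlasov-Nordstr\"om space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Vlasov-Nordstr\"om system describes a self-gravitating collisionless gas in a relativistic scalar theory of gravity. Its classical solutions in three dimensions are known to exist for all values of a coordinate time. This leaves open whether a freely falling observer can reach the end of space-time in a finite proper time. It is shown that this never happens: for asymptotically flat data with compactly supported matter, of any size and without symmetry, all timelike and null geodesics are complete. As a consequence the space-time has no extension with a continuous metric. The result follows from a bound on the momentum of the particles, which is proved to grow at most like $t^{48/49+\varepsilon}$. The bound previously available for general data is no better than doubly exponential.
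\end{abstract}

\section{Introduction}

In a relativistic theory of gravity the stars of a galaxy move along the timelike geodesics of a metric which they generate collectively. The space-time is regarded as singular if some causal geodesic is incomplete. In general relativity such singularities do form from regular data, by Penrose's theorem~\cite{Pen}, and collisionless matter is known to collapse to black holes~\cite{AKR}. It is natural to ask whether attraction and relativistic kinematics are already enough to produce them. The relativistic Vlasov-Poisson system, whose solutions can blow up in the gravitational case~\cite{GSch}, suggests that they might be, but that model is not Lorentz invariant.

The standard Lorentz invariant model in which the question can be posed is the Vlasov-Nordstr\"om system~\cite{C1,CR}, see also~\cite{ST}. The metric is
\begin{equation}\label{metric}
g=e^{2\phi}(-\mathrm{d}t^2+|\mathrm{d}x|^2),\qquad (t,x)\in\R\times\R^3.
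\end{equation}
With all physical constants equal to one, the distribution function $f(t,x,p)\geq0$ and the field $\phi(t,x)$ satisfy
\begin{subequations}\label{VN}
\begin{align}
&\partial_tf+\frac{p}{E}\cdot\nabla_xf-\frac{e^{2\phi}}{E}\nabla_x\phi\cdot\nabla_pf=0,\qquad E=\sqrt{e^{2\phi}+|p|^2},\label{vlasov}\\
&\partial_t^2\phi-\Delta_x\phi=-\mu,\qquad \mu=e^{2\phi}\int_{\R^3}f\,\frac{\mathrm{d}p}{E}.\label{wave}
\end{align}
\end{subequations}

Local existence for~\eqref{VN} is due to Calogero and Rein~\cite{CR}. After results in spherical symmetry~\cite{ACR} and in two dimensions~\cite{Lee}, Calogero~\cite{C2} proved that classical solutions with general data exist for all $t$. However $t$ is only a coordinate. The proper time of a particle is $\int e^{2\phi}E^{-1}\dd t$, and this integral converges as soon as the energy $E$ grows like a power of $t$ greater than one. The largest energy $\mathcal{P}(t)$ is controlled in~\cite{C2} by the inequality
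\[
\mathcal{P}(t)^2\leq C(t)\Big(1+\int_0^t\mathcal{P}(s)^2\log\mathcal{P}(s)\dd s\Big),
\]
which gives at best a doubly exponential bound. We know of no better estimate for general data in the literature. Small solutions disperse and their asymptotic behavior is well understood~\cite{Fr,FJS,Wang}. No dispersion can be expected in general, since the system has steady states~\cite{C1}, some of which are orbitally stable~\cite{CSS}.

Our main result, Theorem~\ref{main}, is that for data of arbitrary size
\[
|p(t)|\leq C_\varepsilon(1+|t|)^{48/49+\varepsilon},\qquad -C\log^{1/3}(2+|t|)\leq\phi\leq C.
\]
The first bound holds along every timelike geodesic, whether or not it carries matter. The exponent is not meant to be optimal. What matters is that it is smaller than one, which makes the space-time causally geodesically complete.

Several tools in the proof come from earlier work. The representation of the derivatives of $\phi$ is a version of that in~\cite{CR}, which follows Glassey and Strauss~\cite{GS}. Its combination with the energy flux through light cones is taken from~\cite{C2}, and the change of variables along a particle path is due to Pallard~\cite{Pa}. The principle that a nearly straight path spends little time in strong fields goes back to~\cite{Pf,Sch}. The recent work~\cite{OAI} on the Vlasov-Maxwell system integrates the retarded force by parts along the paths of the sources, and uses the outcome twice: first to count the changes of direction of a particle, then to bound its energy. We follow the same two-stage scheme, although no result of~\cite{OAI} is used.

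The estimates in~\cite{C2,OAI} are made on bounded time intervals, whereas here a particle of momentum $P$ must be followed for a time longer than $P$. Moreover the force $e^{2\phi}\nabla\phi/E$ is not linear in the field, which obstructs the integration by parts. Two observations overcome these difficulties. Firstly, the energy flux through null \emph{planes} shows that $\phi$ is small, on average, along a fast path which turns slowly. Secondly, we integrate by parts only the contribution due to the varying mass $e^{\phi}$ of the sources. The resulting terms contain a factor $\phi$ and are controlled by a Hardy inequality on the light cone.

In Section~\ref{model} we specify the class of solutions and describe their geodesics. Section~\ref{basic} contains estimates on the field which are uniform in time. In Section~\ref{fast} these are improved along fast particles, and in Section~\ref{growth} the main theorem is proved. A formula for the derivatives of retarded integrals is established in Appendix~\ref{app}.

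\section{The Vlasov-Nordstr\"om space-time}\label{model}

We prescribe $(f,\phi,\partial_t\phi)=(f_{\rm in},\phi_0,\phi_1)$ at $t=0$, where $0\leq f_{\rm in}\in C^1_c(\R^6)$, $\phi_0\in C^3(\R^3)$, $\phi_1\in C^2(\R^3)$ and
\begin{equation}\label{data}
(1+|x|)|\phi_0|+(1+|x|)^2\big(|\nabla\phi_0|+|\nabla^2\phi_0|+|\phi_1|+|\nabla\phi_1|\big)\leq C.
\end{equation}
This allows for the Newtonian tail $1/|x|$ of an isolated system. By~\cite[Thm.~1]{C2}, data with $0\leq f_{\rm in}\in C^1_c$, $\phi_0\in C_b^3\cap H^1$ and $\phi_1\in C_b^2\cap L^2$ launch a unique solution $(f,\phi)\in C^1\times C^2$ for all $t\geq0$.\footnote{The unknown used in~\cite{C2} is $e^{4\phi}f(t,x,e^{\phi}p)$.} The same holds for our data. Indeed, on a bounded time interval, cutting off $\phi_0,\phi_1$ outside a large ball changes the solution only by a free wave which does not meet the matter. The symmetry $(t,p)\to(-t,-p)$ extends the solution to $t<0$. We call it a \emph{regular solution}.

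We write
\[
m=e^\phi,\qquad \hat p=\frac pE,\qquad F=-\frac{m^2}{E}\nabla\phi,\qquad \partial\phi=(\partial_t\phi,\nabla\phi),
\]
so that~\eqref{vlasov} reads $\cL f=0$, with $\cL=\partial_t+\hat p\cdot\nabla_x+F\cdot\nabla_p$. The Legendre transform of the Lagrangian $-m(1-|\dot X|^2)^{1/2}$ is $E$. Hence the timelike geodesics of~\eqref{metric}, parametrized by $t$, are the characteristics
\[
\dot X=\hat p,\qquad \dot p=F.
\]
They exist for all $t$, because $|\dot X|<1$ and $|F|\leq m|\nabla\phi|$. Along them the energy and the proper time $\tau$ satisfy
\begin{equation}\label{proper}
\frac{\mathrm{d}}{\mathrm{d}t}E^2=2m^2\partial_t\phi,\qquad \frac{\mathrm{d}\tau}{\mathrm{d}t}=\frac{m^2}{E}.
\end{equation}
The null geodesics are the light rays of Minkowski space, with affine parameter $\int m^2\dd t$.

\section{Basic estimates on regular solutions}\label{basic}

Until Section~\ref{last} we fix $t_*>0$ and $P\geq2$ such that
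\begin{equation}\label{P}
|p|\leq P\quad\text{on the support of }f(t),\text{ for }0\leq t\leq t_*,
\end{equation}
and we work in the strip $[0,t_*]\times\R^3$. We write $A\lesssim B$ if $A\leq CB$, and $A\la B$ if $A\leq C_\varepsilon P^\varepsilon B$ for every $\varepsilon>0$. The constants depend only on the initial data and on $\varepsilon$. In particular they are \emph{independent of $t_*$}.

The past light cone with vertex $(t,x)$ is parametrized by $z=r\omega$, with $0<r\leq t$ and $\omega\in S^2$. In every integral with respect to $z$ it is understood that $r\leq t$ and that the solution is evaluated at $(t-r,x+z)$. We set
\[
q=E+\omega\cdot p,\qquad \beta=\frac qE,\qquad D\phi=\nabla\phi-\omega\,\partial_t\phi,\qquad \sigma=\int f\,\frac{\mathrm{d}p}{q}.
\]

\subsection{Energy fluxes}
For a unit vector $n$ let
\[
\mathfrak e=\int Ef\dd p+\frac12|\partial\phi|^2,\qquad j_n=\int(E-n\cdot p)f\dd p.
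\]
The identity
\begin{equation}\label{alg}
2(E-n\cdot p)=E|n-\hat p|^2+m^2/E
\end{equation}
implies
\begin{equation}\label{alg2}
m^2\leq2Eq,\quad |\omega+\hat p|^2\leq2\beta,\quad \mu\leq2j_n\leq4\mathfrak e,\quad j_n\leq2j_{n'}+|n-n'|^2\mathfrak e.
\end{equation}

\begin{lemma}\label{energy}
For every vertex $(t,x)$, unit vector $n$, $a\in\R$ and $\ell>0$,
\[
\int\mathfrak e(t,y)\dd y\lesssim1,\qquad \int\big(j_{-\omega}+|D\phi|^2\big)\dd z\lesssim1,
\]
\[
\iint_{a\leq s-n\cdot y\leq a+\ell}j_n(s,y)\dd y\dd s\lesssim\ell.
\]
\end{lemma}
\begin{proof}
We have $\partial_t\mathfrak e+\nabla\cdot\mathfrak p=0$, where $\mathfrak p=\int pf\dd p-\partial_t\phi\nabla\phi$, and
\[
\mathfrak e-n\cdot\mathfrak p=j_n+\tfrac12|\nabla\phi+n\,\partial_t\phi|^2.
\]
The initial energy is finite by~\eqref{data}. The first estimate is its conservation, and the second follows by integrating over the solid cone. For the third, let $H$ be a bounded primitive of the indicator function of $[a,a+\ell]$ and integrate in $s$ the identity
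\[
\frac{\mathrm{d}}{\mathrm{d}s}\int H(s-n\cdot y)\,\mathfrak e\dd y=\int H'(s-n\cdot y)(\mathfrak e-n\cdot\mathfrak p)\dd y.\qedhere
\]
\end{proof}

\subsection{Bounds on the field}
Given a weight $A\geq0$ on the cone, define the following functions of the vertex:
\begin{align*}
\cU[A]&=\int A\,\mu\,\frac{\mathrm{d}z}{r},& \cT[A]&=\int A\,\sigma\,\frac{\mathrm{d}z}{r^2},\\
\cS[A]&=\int A\,\sigma|D\phi|\,\frac{\mathrm{d}z}{r},& \cW[A]&=\int A\,\mu|\partial\phi|\,\frac{\mathrm{d}z}{r}.
\end{align*}
A condition inside the brackets restricts the domain of integration, and the weight $A=1$ is omitted.

We have $\phi=\phi_{\rm hom}-\cU/4\pi$, where $\phi_{\rm hom}$ is the free wave with data $(\phi_0,\phi_1)$. Kirchhoff's formula and~\eqref{data} give $|\partial\phi_{\rm hom}|\lesssim1$ and $|\phi_{\rm hom}|\lesssim\log(2+t)/(1+t)$. Therefore
\begin{equation}\label{Phi}
m\lesssim1,\qquad |m^2-1|\lesssim|\phi|\lesssim\Phi:=\cU+\frac{\log(2+t)}{1+t}.
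\end{equation}

\begin{lemma}\label{averages}
For every unit vector $n$ we have $\mu^2\lesssim j_n\log P$. Moreover $\Phi\lesssim\log^{1/3}P$, so that $m^{-1}\la1$, and
\begin{gather}
\mu\lesssim\sigma\la P^2\min(1,\mu),\qquad \int f\,\frac{\mathrm{d}p}{Eq}\la\sigma^{1/2},\label{sigma}\\
\cU[A]\la\Big(\int A^2\frac{\mathrm{d}z}{r^2}\Big)^{1/2},\qquad \cU[r\geq\varrho]\lesssim\frac1\varrho,\label{U}\\
\cS[A]\la P\,\cT[A^2]^{1/2},\qquad \cT\la P^2\Phi^{1/2}\la P^2.\label{ST}
\end{gather}
\end{lemma}
\begin{proof}
By~\eqref{alg}, the set of momenta with $2E(E-n\cdot p)\leq a^2$ is empty if $a<m$, and otherwise it lies in the cylinder $|n\times p|\leq a$. Since $f\leq\|f_{\rm in}\|_\infty$, its contribution to $\mu$ is at most $Cm^2a^2\log(2+P/m)\lesssim a^2\log P$. The other momenta contribute at most $Cj_n/a^2$. Optimizing in $a$ proves the first claim.

By Lemma~\ref{energy} and~\eqref{alg2}, on every cone $\int\mu^2\dd z\lesssim\log P$ and $\int\mu\dd z\lesssim1$. This gives~\eqref{U}. It also gives $\cU\lesssim(\varrho\log P)^{1/2}+1/\varrho$ for all $\varrho>0$, whence the bound on $\Phi$.

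The mean of $1/q$ over the directions of $p$ is
\[
\frac{1}{2|p|}\log\frac{E+|p|}{E-|p|}\la\frac1E.
\]
Thus $\sigma\la P^2$ and $\int fE^{-2}q^{-1}\dd p\la1$. Together with $1/(2E)\leq1/q\la P^2/E$ and the Cauchy-Schwarz inequality, this proves~\eqref{sigma}. The bound on $\cS[A]$ follows from the Cauchy-Schwarz inequality, Lemma~\ref{energy} and $\sigma^2\la P^2\sigma$. Finally, splitting at $r=\varrho$ we get $\cT\la P^2(\varrho+\cU/\varrho)$, and we take $\varrho=\Phi^{1/2}$.
\end{proof}

\subsection{Bounds on the derivatives of the field}
Consider $h=m^2/q$ as a function of $(\omega,p,\phi)$. The part of $\partial\phi$ which is due to the varying mass of the sources is described by
\[
\cM[A]=\iint A\,f\,\partial_\phi h\;\cL\phi\,\dd p\,\frac{\mathrm{d}z}{r},
\]
where now $A$ may change sign or be a vector. We have
\[
\partial_\phi h=\Big(2-\frac{m^2}{Eq}\Big)h\in[0,2h],\qquad \cL\phi=\beta\,\partial_t\phi+\hat p\cdot D\phi,
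\]
and so
\begin{equation}\label{M}
|\cM[A]|\leq2\cS[|A|]\sup m^2+2\cW[|A|]\lesssim\cS[|A|]+\cW[|A|].
\end{equation}

\begin{lemma}\label{repr}
Let $(c_0,c)\in\R\times\R^3$ with $|c_0|+|c|\leq2$, and put $\kappa=c_0+c\cdot\omega$. Then
\[
\Big|c_0\partial_t\phi+c\cdot\nabla\phi+\frac1{4\pi}\cM[\kappa]\Big|\la1+\cT+\cW[|\kappa|].
\]
\end{lemma}
\begin{proof}
In the notation of Appendix~\ref{app}, $\cU=\cI[a]$ with $a=h/r=m^2/(rE+z\cdot p)$. We apply Lemma~\ref{diff}. The term containing $\partial_\phi a$ is $\cM[\kappa]$. The boundary term is bounded, since $q\gtrsim1$ on the support of $f_{\rm in}$ and the sphere $r=t$ meets the spatial support of $f_{\rm in}$ in a set of area $\lesssim\min(1,t^2)$. Next,
\[
\nabla_za=-\frac{m^2(E\omega+p)}{r^2q^2},\qquad |\hat p\cdot(E\omega+p)|=\Big|q-\frac{m^2}E\Big|\leq q,\qquad \beta|E\omega+p|\leq2q,
\]
so the term containing $\nabla_za$ is $\lesssim\cT$. Finally $\nabla_ph=-m^2(\omega+\hat p)/q^2$ and $(\omega+\hat p)\cdot\nabla\phi=\beta\partial_t\phi+(\omega+\hat p)\cdot D\phi$. By~\eqref{alg2},
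\begin{equation}\label{force}
|F\cdot\nabla_ph|\la\frac{|\partial\phi|}{E}+\frac{|D\phi|}{Eq}.
\end{equation}
By~\eqref{sigma} and Lemma~\ref{energy}, the corresponding term is $\la\cW[|\kappa|]+\cT^{1/2}$.
\end{proof}

The cone flux does not control the full gradient which appears in $\cW$. A Gr\"onwall argument would produce a growth in time. We avoid it by iterating the retarded integral once.

\begin{proposition}\label{gradient}
We have
\[
|\partial\phi|\la1+P\,\cT^{1/2}+\cW\la1+P^2\Phi^{1/4}\la P^2.
\]
\end{proposition}
\begin{proof}
The first inequality follows from Lemma~\ref{repr},~\eqref{M} and~\eqref{ST}. It implies $|\partial\phi|\la P^2+\cW$. Let $G$ be the supremum of $|\partial\phi|$ over the strip. It is finite, because $\phi=\phi_{\rm hom}$ outside a compact set. For any $L\geq1$ we split $\cW$ at $r=L^{-2}$ and $r=L$, and obtain from~\eqref{U}
\[
\cW\la\frac GL+L\,(GY)^{1/2},\qquad Y=\int_{r\leq L}|\partial\phi|\,\frac{\mathrm{d}z}{r}.
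\]
In $Y$ we insert the bound $|\partial\phi|\la P^2+GL^{-6}+\cW[r\leq L^6]$. The retarded fundamental solution of the squared wave operator equals $1/8\pi$ inside the light cone, that is,
\[
\iint H(t-|z|-|z'|,x+z+z')\,\frac{\mathrm{d}z\dd z'}{|z||z'|}=2\pi\iint_{s\leq t-|y-x|}H(s,y)\dd y\dd s.
\]
We use this for $H=\mu|\partial\phi|$, restricted to $s\geq\max(0,t-2L^6)$. Since $\mu^2\la\mathfrak e$, we have $\int H\dd y\la1$ for each $s$. Hence $Y\la L^2P^2+GL^{-4}+L^6$, and
\[
G\leq C_\varepsilon P^\varepsilon\big(P^2+G/L+L^4PG^{1/2}\big)\qquad\text{for all }L\geq1.
\]
The choice $L=2C_\varepsilon P^\varepsilon$ yields $G\la P^2$. The second inequality now follows from $\cW\leq G\Phi$,~\eqref{ST} and $\Phi\la1$.
\end{proof}

\section{The field along fast particles}\label{fast}

By a \emph{fast curve} $X:I\to\R^3$ we mean a piece of a characteristic on which $P/2\leq|p|\leq P$, defined on an interval $I\subset[0,t_*]$ of length $|I|\leq P$. We also include the space-time translates of such pieces which lie in the strip. From now on the vertex of the cone is $(t,X(t))$, and a subscript $X$ denotes evaluation at the vertex. We put
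\[
n=\frac{\dot X}{|\dot X|},\qquad \theta=\big(P^{-2}+|\omega+n|^2\big)^{1/2},\qquad u=r\theta^2,\qquad \Theta_X=1+\omega\cdot\dot X.
\]
Since $P^{-2}\la1-|\dot X|\lesssim P^{-2}$ and $\Theta_X=1-|\dot X|+\frac12|\dot X||\omega+n|^2$, we have
\begin{equation}\label{ThetaX}
\theta^2\la\Theta_X\lesssim\theta^2.
\end{equation}

The variable $u$ measures the distance of a point of the cone from the null plane which moves with the particle. From $\int_{S^2}\theta^{-2}\dd\omega\la1$ we get $\int_{u\leq\lambda}r^{-2}\dd z\la\lambda$. Lemma~\ref{averages} then gives
\begin{equation}\label{small}
\cU[u\leq\lambda]\la\lambda^{1/2},\qquad \cT[u\leq\lambda]\la P^2\lambda,\qquad \cS[u\leq\lambda]\la P^2\lambda^{1/2}.
\end{equation}
For larger values of $u$ we use the flux
\[
\cJ_\lambda(t)=\int_{u\leq\lambda}\theta^2j_{n(t)}\dd z.
\]
By~\eqref{alg} and $E\lesssim P$ we have $\theta^2\la(q+E-n\cdot p)/E$. Dividing by $q$ and using~\eqref{alg2}, we find $\theta^2\sigma\la j_n$. Therefore
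\begin{equation}\label{large}
\cU[\lambda/2\leq u\leq\lambda]\lesssim\frac{\cJ_\lambda}{\lambda},\qquad \cT[\lambda/2\leq u\leq\lambda]\la\frac{\cJ_\lambda}{\lambda^2}.
\end{equation}

We shall also need the following inequality of Hardy type.

\begin{lemma}\label{hardy}
Along a fast curve, $\cU[|\phi|/\theta]\la1$.
\end{lemma}
\begin{proof}
Let $\varphi(z)=\phi(\max(t-|z|,0),X(t)+z)$ for $z\in\R^3$. This function vanishes at infinity. Its gradient is $D\phi$ for $r<t$ and $\nabla\phi_0$ for $r>t$, so $\|\nabla\varphi\|_{L^2}\lesssim1$. We have $\|\theta^{-2}\|_{L^{1+\varepsilon}(S^2)}\leq C_\varepsilon P^{2\varepsilon}$, and $H^1(S^2)$ embeds in $L^k(S^2)$ for all $k<\infty$. H\"older's inequality on each sphere, followed by Hardy's inequality in $\R^3$, gives
\[
\int_{\R^3}\frac{\varphi^2}{r^2\theta^2}\dd z\la\int_{\R^3}\Big(\frac{\varphi^2}{r^2}+|\nabla\varphi|^2\Big)\dd z\lesssim1.
\]
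We conclude by~\eqref{U}.
\end{proof}

\subsection{Nearly straight curves}
The map $(t,z)\mapsto(s,y)=(t-r,X(t)+z)$ is injective, because $t-|y-X(t)|$ is strictly increasing in $t$. Its Jacobian is $\Theta_X$, cf.~\cite{Pa}. By~\eqref{ThetaX}, the measure $\theta^2\dd z\dd t$ is therefore $\la\mathrm{d}y\dd s$. In particular, by the conservation of energy,
\begin{equation}\label{pallard}
\int_I\int_{r\leq\varrho}\theta^2\mathfrak e\dd z\dd t\la|I|+\varrho.
\end{equation}

\begin{lemma}\label{straight}
Let $\alpha\geq1/P$, and let $X$ be a fast curve such that $|n-n_0|\leq2\alpha$ on $I$ for a fixed unit vector $n_0$. Then
\[
\int_I\cJ_\lambda\dd t\la\lambda+\alpha^2|I|\qquad\text{for all }\lambda>0.
\]
If $\alpha=1/P$, then also $\int_I\Phi_X\dd t\la1+|I|P^{-1/2}$.
\end{lemma}
\begin{proof}
There are $O(\log P)$ dyadic ranges $\theta_0\leq\theta\leq2\theta_0$, so it is enough to treat one of them. In this range $r\leq\lambda/\theta_0^2$, and by~\eqref{pallard} the integral of $\theta^2\mathfrak e$ is $\la|I|+\lambda/\theta_0^2$.

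If $\theta_0\leq\alpha$ we use $j_n\leq2j_{-\omega}+\theta^2\mathfrak e$. By the cone estimate in Lemma~\ref{energy}, the contribution is
\[
\la\theta_0^2|I|+\theta_0^2\big(|I|+\lambda/\theta_0^2\big)\lesssim\lambda+\alpha^2|I|.
\]

If $\theta_0>\alpha$ we use $j_n\leq2j_{n_0}+4\alpha^2\mathfrak e$. The second term contributes $\la\alpha^2|I|+\lambda$. For the first, observe that
\[
s-n_0\cdot y=\big(t-n_0\cdot X(t)\big)-r(1+n_0\cdot\omega).
\]
Here $0\leq1-n_0\cdot\dot X\lesssim\alpha^2$ and $0\leq r(1+n_0\cdot\omega)\lesssim u\leq\lambda$. Thus $s-n_0\cdot y$ stays in an interval of length $\lesssim\lambda+\alpha^2|I|$. After the change of variables, the last estimate of Lemma~\ref{energy} proves the first claim.

Now let $\alpha=1/P$. By~\eqref{small} and~\eqref{U}, the parts of $\cU$ with $u\leq1/P$ or $u\geq P$ are $\la P^{-1/2}$. By~\eqref{large} and the first claim, each of the remaining $O(\log P)$ dyadic parts has time integral $\la1$. So does the last term in~\eqref{Phi}, since $|I|\leq P$.
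\end{proof}

\subsection{Slowly turning curves}
We call a fast curve \emph{slowly turning} if it has the following property. For each $\alpha\in[P^{-1},P^{-1/8}]$, the interval $I$ can be divided into at most $2P^{-1/8}/\alpha$ subintervals, on each of which $n$ stays within $2\alpha$ of a fixed unit vector. For functions on $I$ we write
\[
\av{k}=\frac1P\int_Ik\dd t,\qquad \|k\|_b=\av{|k|^b}^{1/b}.
\]
Note that $\av{1}\leq1$.

\begin{proposition}\label{means}
Along a slowly turning curve the following holds.
\begin{itemize}
\item[(i)] $\|\Phi_X\|_{5/3}\la P^{-9/20}$ and $\|\Phi_X\|_2\la P^{-3/8}$.
\item[(ii)] $\|\cT\|_{7/3}\la P^{23/28}$, and $\av{\cT[u\geq\lambda]}\la P^{-3/4}\lambda^{-4/3}$ for $P^{-15/8}\leq\lambda\leq1$.
\item[(iii)] $\av{\cU[|\phi|/u;\,u\geq\lambda]}\la P^{-1/16}\lambda^{-1/2}$ for all $\lambda>0$.
\item[(iv)] $\av{\cW[\theta]}\la P^{5/8}$ and $\av{\cW}\la P^{47/48}$.
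\item[(v)] $\av{\Phi_X\cS}\la P^{269/280}$ and $\|\cS\|_2+\|\cW\|_2+\|(\partial\phi)_X\|_2\la P^{3/2}$.
\end{itemize}
\end{proposition}
\begin{proof}
Summing Lemma~\ref{straight} over the subintervals gives $\av{\cJ_\lambda}\la P^{-9/8}\lambda/\alpha+\alpha^2$. We choose the admissible $\alpha$ closest to $P^{-3/8}\lambda^{1/3}$ and obtain
\begin{equation}\label{J}
\av{\cJ_\lambda}\la P^{-2}+P^{-3/4}\lambda^{2/3}+P^{-1}\lambda.
\end{equation}
The middle term is the largest when $P^{-15/8}\leq\lambda\leq1$.

To prove (i) and (ii), let $\cU_\lambda$ and $\cT_\lambda$ denote the dyadic parts in~\eqref{large}. For $\lambda$ in the above range,
\[
\av{\cU_\lambda}\la P^{-3/4}\lambda^{-1/3},\qquad \av{\cT_\lambda}\la P^{-3/4}\lambda^{-4/3}.
\]
Combined with the pointwise bounds~\eqref{small}, this yields
\[
\big\langle\cU_\lambda^{5/3}\big\rangle\la P^{-3/4},\qquad \big\langle\cT_\lambda^{7/3}\big\rangle\la P^{23/12}.
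\]
The parts with $u\leq P^{-15/8}$ satisfy the last two bounds by~\eqref{small}. The parts with $u\geq1$, and the last term in~\eqref{Phi}, have mean $\la P^{-3/4}$; here we use~\eqref{J}, and also~\eqref{U} for $\cU[u\geq P]$. Since $\Phi\la1$ and $\cT\la P^2$, they too satisfy these bounds. Summing the $O(\log P)$ parts, and noting that $\Phi^2\la\Phi^{5/3}$, we get (i) and (ii).

For (iii) we show that $\Phi$ is small also on the cone. Take the subdivision with $\alpha=1/P$, which consists of at most $2P^{7/8}$ intervals $I'$. For $t\in I'$ the region $u\leq\lambda$ lies in a fixed set
\[
\Omega=\big\{z:\ r\big(P^{-2}+|\omega+n_0|^2\big)\leq C\lambda\big\},\qquad \int_\Omega\frac{\mathrm{d}z}{r^2}\la\lambda.
\]
For each $z\in\Omega$ the points $(t-r,X(t)+z)$, with $t\in I'$ and $t\geq r$, form a fast curve. By Lemma~\ref{straight}, the integral of $\Phi$ along it is $\la1+|I'|P^{-1/2}$. Integrating over $\Omega$ and summing over $I'$ we find
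\[
\av{\int_{u\leq\lambda}\Phi\,\frac{\mathrm{d}z}{r^2}}\la\lambda P^{-1/8},
\]
where $\Phi$ is evaluated on the cone. By~\eqref{U} and H\"older's inequality,
\begin{equation}\label{oncone}
\av{\cU[\Phi^a;\,u\leq\lambda]}\la\lambda^{1/2}P^{-a/8},\qquad a\in\{\tfrac14,\tfrac12\},\quad\lambda>0.
\end{equation}
As $|\phi|\la\Phi^{1/2}$, a dyadic summation gives (iii).

As to (iv), on the region $\lambda/2\leq u\leq\lambda$ we have $1/r\leq2\theta^2/\lambda$ and $r\leq P^2\lambda$. The Cauchy-Schwarz inequality, the bound $\mu^2\la j_n$ and~\eqref{pallard} give
\[
\av{\cW[\lambda/2\leq u\leq\lambda]}\la\lambda^{-1}\av{\cJ_\lambda}^{1/2}(1+P\lambda)^{1/2}.
\]
For $1/P\leq\lambda\leq P^2$ this is $\la P^{7/24}$ by~\eqref{J}. Moreover $\cW[u\geq P^2]\la1$ by~\eqref{U} and Proposition~\ref{gradient}. It follows that
\begin{equation}\label{Wlarge}
\av{\cW[u\geq\lambda]}\la(P\lambda)^{-1}+P^{-3/8}\lambda^{-2/3},\qquad\lambda\leq1/P.
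\end{equation}
On the other hand, Proposition~\ref{gradient}, the Cauchy-Schwarz inequality and~\eqref{oncone} give
\[
\av{\cW[\theta;\,u\leq\lambda]}\la P^2\lambda^{1/2}\av{\cJ_\lambda}^{1/2},\qquad \av{\cW[u\leq\lambda]}\la P^{2-1/32}\lambda^{1/2}.
\]
For $\lambda=P^{-3/2}$ the first of these is $\la P^{3/8}$ and~\eqref{Wlarge} is $\la P^{5/8}$. For $\lambda=P^{-95/48}$ both the second and~\eqref{Wlarge} are $\la P^{47/48}$. This proves (iv).

Finally $\|\cS\|_{14/3}\la P^{79/56}$ by~\eqref{ST} and (ii). Since $\frac35+\frac3{14}<1$ and $\frac{79}{56}-\frac9{20}=\frac{269}{280}$, the first bound in (v) follows from (i) and H\"older's inequality. The second follows from $\av{\cW^2}\la P^2\av{\cW}$, (ii) and Proposition~\ref{gradient}.
\end{proof}

\section{Growth of the momenta and completeness}\label{growth}

\subsection{The energy gained by a fast particle}
By~\eqref{proper}, we need to show that the mean of $m^2\partial_t\phi$ along a fast particle is much smaller than $P$. Proposition~\ref{means} does this for every term in Lemma~\ref{repr} except $\cM$, which we shall write as a total derivative plus admissible errors. The same device shows that fast particles do turn slowly.

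\begin{proposition}\label{gain}
There is $P_0$, depending only on the initial data, such that the following holds when $P\geq P_0$. Let $(X,p_X)$ be a characteristic with $P/2\leq|p_X|\leq P$ on an interval $[t',t'']\subset[0,t_*]$ of length at most $P$. Then
\[
|E_X(t'')^2-E_X(t')^2|\la P^{2-1/48}.
\]
\end{proposition}
\begin{proof}
The proof has five steps. Throughout, $\zeta$ is a fixed smooth function with $0\leq\zeta\leq1$, $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$.

\medskip
{\it Step 1: A reference velocity.} Let $\eta=P^{-3/4}$ and
\[
d(s,t)=P\,|n(s)-n(t)|+P^{-1}\big||p_X(s)|-|p_X(t)|\big|.
\]
Starting from $t_0=t'$, let $t_{i+1}$ be the first time in $(t_i,t'']$ at which $d(t_i,\cdot)=\eta$, or $t''$ if there is none. We stop at the first index $N$ for which $t_N=t''$ or $N=\lfloor P^{13/8}\rfloor$, and we set $I=[t_0,t_N]$. Thus $N\eta\leq P^{7/8}$. By forming groups of $\lceil\alpha P/\eta\rceil$ consecutive intervals we see that $X$ is slowly turning on $I$.

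Let $v$ be the continuous function on $I$ which is affine on each $[t_i,t_{i+1}]$ and agrees with $v_X=p_X/\sqrt{1+|p_X|^2}$ at the points $t_i$. Put
\[
\Theta=1+\omega\cdot v,\qquad \nu=\frac{\eta}{t_{i+1}-t_i}\ \text{ on }(t_i,t_{i+1}),\qquad\text{so that }\av{\nu}\leq P^{-1/8}.
\]
On $[t_i,t_{i+1}]$ the oscillation of $n$ is $\lesssim\eta/P$ and that of $|v_X|$ is $\lesssim\eta/P^2$. Since $\omega\cdot n=\frac12|\omega+n|^2-1$ and $\theta\geq1/P$, the oscillation of $v_X$ is $\lesssim\eta\theta$ and that of $\omega\cdot v_X$ is $\lesssim\eta\theta^2$. Moreover $1+\omega\cdot v_X$ is comparable to $\theta^2$, and $|\dot X-v_X|\lesssim|m_X^2-1|/P^2$. Hence, for large $P$,
\begin{gather}
\theta^2\lesssim\Theta\lesssim\theta^2,\quad |\nabla_\omega\Theta|\leq|\omega+v|\lesssim\theta,\quad |\dot v|\lesssim\nu\theta,\quad|\partial_t\Theta|\lesssim\nu\theta^2,\label{ref1}\\
\Big|\frac{\Theta_X}{\Theta}-1\Big|\lesssim\eta+\frac{|m_X^2-1|}{P^2\theta^2}.\label{ref2}
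\end{gather}
Here $\nabla_\omega$ is the gradient on the unit sphere.

\medskip
{\it Step 2: Integration by parts.} Let $w(t,z)$, $z\neq0$, be continuous, of class $C^1$ for $t$ in each $[t_i,t_{i+1}]$, with $\partial_tw$ bounded. Assume that, for some weight $A\lesssim1$,
\begin{equation}\label{w}
|w|+r|\partial_rw|+\theta|\nabla_\omega w|\lesssim A/\theta^2.
\end{equation}
We claim that there is a Lipschitz function $\Psi$ on $I$ such that
\begin{align}
|\Psi|&\la\cU[A|\phi|/\theta^2],\label{Psi1}\\
|\dot\Psi-\cM[\Theta_Xw]|&\la1+\cT+\cW[A]+\cU[A|\phi|/u]+\cU[|\phi\,\partial_tw|].\label{Psi2}
\end{align}
We define
\[
b=h(\omega,p,\phi)-h(\omega,p,0),\qquad a=\frac{wb}{r},\qquad \Psi(t)=\cI[a](t,X(t)).
\]
Since $0\leq\partial_\phi\log E\leq1$ and $0\leq\partial_\phi\log q\leq2$, the quantities $E$, $q$ and $\beta$ change by factors $\la1$ when $\phi$ moves between zero and its actual value. Also $|\nabla_\omega q|\leq q\sqrt{2/\beta}$ by~\eqref{alg2}. Writing $b$ as the integral of $\partial_\phi h$, we obtain
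\begin{equation}\label{b}
|b|+\sqrt\beta\,|\nabla_\omega b|\la|\phi|/q.
\end{equation}
This gives~\eqref{Psi1}. Lemma~\ref{diff} with $(c_0,c)=(1,\dot X)$ gives
\[
\dot\Psi=\cM[\Theta_Xw]+\iint f\big(\beta\,\partial_ta+\Theta_XF\cdot\nabla_pa+Z\cdot\nabla_za\big)\dd p\dd z+O(1),
\]
where $Z=\Theta_X\hat p-\beta\dot X$. The boundary term is $O(1)$ as in Lemma~\ref{repr}, because $\Theta_X|w|\lesssim A\lesssim1$.

By~\eqref{b}, the term with $\partial_ta$ is $\la\cU[|\phi\,\partial_tw|]$. The proof of~\eqref{force} applies also to $h(\omega,p,0)$, so the term with $\nabla_pa$ is $\la\cW[A]+\cT^{1/2}$. For the last term we note that $Z\cdot\omega=\beta-\Theta_X$. The components of $\hat p$ and $\dot X$ orthogonal to $\omega$ are $\lesssim\sqrt\beta$ and $\lesssim\theta$ respectively, so that of $Z$ is $\lesssim\theta\sqrt\beta\,(\theta+\sqrt\beta)$. By~\eqref{w} and~\eqref{b},
\begin{align*}
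|Z\cdot\nabla_za|&\la\frac{A|\phi|}{r^2\theta^2q}\Big[\theta^2+\beta+\theta\sqrt\beta\,(\theta+\sqrt\beta)\Big(\frac1\theta+\frac1{\sqrt\beta}\Big)\Big]\\
&\lesssim\frac{A|\phi|}{r^2}\Big(\frac1q+\frac1{E\theta^2}\Big).
\end{align*}
Its contribution is $\la\cT+\cU[A|\phi|/u]$, and~\eqref{Psi2} follows.

\medskip
{\it Step 3: The transverse force.} We apply Step 2 to the components of
\[
w=(\omega+v)\,\frac{1+\chi\,(m_X^2-1)}{\Theta},\qquad\chi=\zeta\big(P^{1/2}r/\Theta\big),
\]
and call $\Psi_\perp$ the resulting vector. By~\eqref{ref1}, condition~\eqref{w} holds with $A=\theta$. Hence $|\Psi_\perp|\la1$ by Lemma~\ref{hardy}. By~\eqref{Phi},~\eqref{ref1} and~\eqref{ref2},
\[
|\partial_tw|\lesssim\frac{\nu+\chi\,|(\partial\phi)_X|}{\theta},\qquad |\Theta_Xw-m_X^2(\omega+v)|\lesssim\eta+\theta(1-\chi)\Phi_X.
\]
Let
\[
R_\perp=m_X^2(\nabla\phi+v\,\partial_t\phi)_X+\frac1{4\pi}\dot\Psi_\perp.
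\]
We apply Lemma~\ref{repr} with $\kappa$ equal to the components of $\omega+v$. Together with~\eqref{M},~\eqref{Psi2} and Lemma~\ref{hardy}, it yields
\begin{align*}
|R_\perp|\la{}&1+\nu+\cT+\cW[\theta]+\eta(\cS+\cW)\\
&+\cU[\theta/u]+|(\partial\phi)_X|\,\cU[\chi/\theta]+\Phi_X\,\cS[\theta(1-\chi)].
\end{align*}
By Proposition~\ref{means} the first line has mean $\la P^{23/28}$. We estimate the three remaining terms in turn.

For the first, we use $\mu\la P^2$ for $r\leq\varrho$ and~\eqref{U} for $r\geq\varrho$. With $\varrho=P^{-4/3}$ this gives $\cU[\theta/u]\la P^2\varrho+\varrho^{-1/2}\lesssim P^{2/3}$.

For the second, on the support of $\chi$ we have $r\lesssim P^{-1/2}\theta^2$, and so $u\leq\lambda:=CP^{-1/2}$. By the Cauchy-Schwarz inequality,
\[
\cU[\chi/\theta]\la\cJ_\lambda^{1/2}\Big(\int\frac{\chi^2}{r^2\theta^4}\dd z\Big)^{1/2}\la P^{-1/4}\cJ_\lambda^{1/2}.
\]
Thus $\|\cU[\chi/\theta]\|_2\la P^{-19/24}$ by~\eqref{J}. By Proposition~\ref{means}(v), the second term has mean $\la P^{17/24}$.

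For the third, the region $\theta\leq P^{-1/10}$ contributes at most $P^{-1/10}\av{\Phi_X\cS}\la P^{241/280}$. On the rest of the support of $1-\chi$ we have $u\gtrsim P^{-1/2}\theta^4\geq P^{-9/10}$. By~\eqref{ST} and Proposition~\ref{means}(i)--(ii), this region contributes
\[
\la\|\Phi_X\|_2\;P\,\big\langle\cT[u\gtrsim P^{-9/10}]\big\rangle^{1/2}\la P^{-3/8+1+9/40}=P^{17/20}.
\]
The largest of all these exponents is $241/280$, so
\begin{equation}\label{Rperp}
\av{|R_\perp|}\la P^{241/280}.
\end{equation}

\medskip
{\it Step 4: The interval $I$ is all of $[t',t'']$.} The direction of the particle satisfies
\[
\dot n=-B\,m_X^2(\nabla\phi)_X,\qquad B=\frac{\mathrm{Id}-n\otimes n}{E_X|p_X|}.
\]
On $[t_i,t_{i+1}]$ we have $|B|\lesssim P^{-2}$ and $|B-B(t_i)|+|B(t_i)v|\lesssim\eta P^{-2}$. Hence
\[
\dot n=-B(t_i)\Big(R_\perp-\frac1{4\pi}\dot\Psi_\perp\Big)+O\big(\eta P^{-2}|(\partial\phi)_X|\big).
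\]
In addition $|\dot p_X|\lesssim|(\partial\phi)_X|/P\leq\eta|(\partial\phi)_X|$. Since $|\Psi_\perp|\la1$, integration gives
\[
d(t_i,t_{i+1})\la\frac1P+\frac1P\int_{t_i}^{t_{i+1}}\big(|R_\perp|+\eta|(\partial\phi)_X|\big)\dd t.
\]
The left hand side equals $\eta$, except possibly for the last interval. Summing over $i$ and using~\eqref{Rperp}, we obtain
\[
(N-1)\eta\la N/P+P^{241/280}+P^{3/4}\lesssim P^{241/280}.
\]
Now $241/280<7/8$. For $P\geq P_0$ it follows that $N<\lfloor P^{13/8}\rfloor$, and therefore $t_N=t''$.

\medskip
{\it Step 5: The energy.} We apply Step 2 to
\[
w=\frac{1-\zeta(r\Theta/\lambda)}{\Theta},\qquad\lambda=P^{-33/16}.
\]
Condition~\eqref{w} holds with $A$ the indicator function of $\{r\Theta\geq\lambda\}$. Since $\theta\geq1/P$, Lemma~\ref{hardy} gives $|\Psi|\la P$. By~\eqref{ref1} and~\eqref{ref2},
\[
|\partial_tw|\lesssim\frac{P\nu}{\theta},\qquad |\Theta_Xw-m_X^2|\lesssim\zeta(r\Theta/\lambda)+\eta+\Phi_X.
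\]
Let $R=m_X^2(\partial_t\phi)_X+\dot\Psi/4\pi$. Arguing as in Step 3, now with $\kappa=1$, we get
\[
|R|\la1+\cT+\cW+P\nu+\eta\cS+\Phi_X\cS+\cS[u\lesssim\lambda]+\cU[|\phi|/u;\,u\gtrsim\lambda].
\]
By Proposition~\ref{means} and~\eqref{small}, the means of these terms are $\la P^k$, where $k$ is respectively
\[
0,\quad\tfrac{23}{28},\quad\tfrac{47}{48},\quad\tfrac78,\quad\tfrac34,\quad\tfrac{269}{280},\quad\tfrac{31}{32},\quad\tfrac{31}{32}.
\]
The largest is $47/48$. By~\eqref{proper},
\[
|E_X(t'')^2-E_X(t')^2|\lesssim\sup_I|\Psi|+P\av{|R|}\la P^{2-1/48}.\qedhere
\]
\end{proof}

\subsection{Geodesic completeness}\label{last}

\begin{theorem}\label{main}
Let $(f,\phi)$ be a regular solution of the Vlasov-Nordstr\"om system, with initial data as in Section~\ref{model}.
\begin{itemize}
\item[(i)] For every compact set $K\subset\R^6$ and every $\varepsilon>0$ there is $C>0$ such that all characteristics which start in $K$ at $t=0$ satisfy
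\[
|p(t)|\leq C(1+|t|)^{48/49+\varepsilon},\qquad t\in\R.
\]
In particular this bound holds on the support of $f$.
\item[(ii)] There is $C>0$ such that $-C\log^{1/3}(2+|t|)\leq\phi(t,x)\leq C$ on $\R\times\R^3$.
\item[(iii)] Every inextendible timelike or null geodesic of the metric~\eqref{metric} is complete, both to the future and to the past.
\end{itemize}
\end{theorem}
\begin{proof}
By time reversal it suffices to consider $t\geq0$. We may assume that $K$ contains the support of $f_{\rm in}$. Let $Q(t)$ be the maximum of $|p(s)|$ over $0\leq s\leq t$ and over the characteristics which start in $K$. It is a continuous non-decreasing function.

Fix $t$ and put $P=Q(t)$. To prove (i) we may assume that $P$ is large, in particular that $P\geq P_0$ and $P>2Q(0)$. Let $t_*\leq t$ be the first time at which $Q=P$. Then~\eqref{P} holds, and some characteristic has $|p(t_*)|=P$. Between $t_*$ and the last earlier time at which $|p|=P/2$, it satisfies $P/2\leq|p|\leq P$, and $E^2$ increases by at least $\frac34P^2-C$. We divide this interval into at most $1+t/P$ pieces of length at most $P$. Proposition~\ref{gain} gives
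\[
P^2\leq C_\varepsilon P^{2-1/48+\varepsilon}\,(1+t/P).
\]
For $\varepsilon<1/48$, either $P$ is bounded in terms of $\varepsilon$, or $P^{49/48-\varepsilon}\leq2C_\varepsilon t$. This proves (i).

Claim (ii) follows from~\eqref{Phi} and Lemma~\ref{averages}, applied with $t_*=t$ and $P=2+Q(t)$.

By (ii), $m^2\geq c_\varepsilon(1+t)^{-\varepsilon}$. Hence the affine parameter $\int_0^\infty m^2\dd t$ of a null geodesic is infinite. Along a timelike geodesic, (i) and~\eqref{proper} give
\[
\frac{\mathrm{d}\tau}{\mathrm{d}t}\geq c\,(1+t)^{-48/49-2\varepsilon},
\]
which is not integrable when $\varepsilon$ is small. This proves (iii).
\end{proof}

Galloway, Ling and Sbierski~\cite[Thm.~1]{GLS} showed that a time-oriented Lorentzian manifold with a $C^2$ metric, which is globally hyperbolic and timelike geodesically complete, is $C^0$-inextendible. The metric~\eqref{metric} is of class $C^2$, and it is globally hyperbolic because it is conformal to the Minkowski metric on $\R^4$. We thus obtain the analogue of strong cosmic censorship, with no genericity assumption on the data.

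\begin{corollary}
The space-time of a regular solution of the Vlasov-Nordstr\"om system cannot be isometrically embedded as a proper subset of a connected four-dimensional space-time with a continuous metric.
\end{corollary}

Theorem~\ref{main} does not decide whether the momenta and the field remain bounded as $t\to\infty$.

\appendix
\section{Differentiation of retarded integrals}\label{app}

Let $a=a(z,p,\phi)$ be of class $C^1$ for $z\neq0$. Assume that
\[
r\big(|a|+|\nabla_pa|+|\partial_\phi a|\big)+r^2|\nabla_za|
\]
is bounded on bounded sets. With the conventions of Section~\ref{basic}, define
\[
\cI[a](t,x)=\iint f\,\beta\,a\dd p\dd z.
\]
The derivatives of this integral can be written without differentiating $f$.

\begin{lemma}\label{diff}
Let $\partial_c=c_0\partial_t+c\cdot\nabla_x$ and $\kappa=c_0+c\cdot\omega$. For $t>0$ the function $\cI[a]$ is of class $C^1$, and
\begin{align*}
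\partial_c\cI[a]={}&\iint f\,\big[(\kappa\hat p-\beta c)\cdot\nabla_za+\kappa F\cdot\nabla_pa+\kappa\,\cL\phi\;\partial_\phi a\big]\dd p\dd z\\
&+\int_{r=t}\int\kappa\,f_{\rm in}\,a\dd p\dd S.
\end{align*}
\end{lemma}
\begin{proof}
Suppose first that $a$ vanishes near $z=0$. We regard $a=a(y-x,p,\phi(s,y))$ as a function of $(s,y,p)$ and of the vertex, and we let $\cL$ act on $(s,y,p)$. Put $\xi=t-s-|y-x|$. Let $\delta\in C^\infty_c(\R)$ and let $H$ be a primitive of $\delta$. Then
\[
\cL H(\xi)=-\beta\,\delta(\xi),\qquad\partial_cH(\xi)=\kappa\,\delta(\xi).
\]
The operators $\cL$ and $\partial_c$ commute, so $\partial_c(\beta\delta(\xi))=-\cL(\kappa\delta(\xi))$. The vector field $\cL$ is divergence free and $\cL f=0$. An integration by parts gives
\begin{align*}
\partial_c\int_{s>0}f\beta a\,\delta(\xi)\dd p\dd y\dd s={}&\int_{s>0}f\,(\beta\,\partial_ca+\kappa\,\cL a)\,\delta(\xi)\dd p\dd y\dd s\\
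&+\int_{s=0}\kappa f_{\rm in}\,a\,\delta(\xi)\dd p\dd y.
\end{align*}
Here $\partial_ca=-c\cdot\nabla_za$ and $\cL a=\hat p\cdot\nabla_za+F\cdot\nabla_pa+\cL\phi\,\partial_\phi a$. Letting $\delta$ tend to the Dirac mass, we obtain the formula.

In the general case we multiply $a$ by a cut-off which vanishes for $r\leq\varrho$ and equals one for $r\geq2\varrho$. This changes $\cI[a]$ by $O(\varrho^2)$ and the right hand side by $O(\varrho)$, locally uniformly in $(t,x)$. It remains to let $\varrho\to0$.
\end{proof}

\end{document}
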